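\documentclass[11pt,a4paper]{amsart}
\usepackage{enumerate,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{theorem-main}{Theorem \ref{thm:main}}
\newtheorem*{theorem-circular}{Theorem \ref{thm:circular}}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\PC}{PC}

\begin{document}
\title{Homomorphisms from quadrangulations of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Identifying antipodal vertices in the hypercube of dimension $2k+1$
  produces the projective cube $\PC(2k)$. We prove that if $G$ is a
  non-bipartite cubical quadrangulation of the projective space $P^d$
  and $d\geq 2k$, then every homomorphism from $G$ to $\PC(2k)$ is
  surjective. It follows that every homomorphism from a non-bipartite
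  binary Cayley graph to a projective cube is surjective, as conjectured
  by Beaudou, Naserasr and Tardif [Discrete Math.\ 338 (2015),
  2539--2544]. We also show that the $t$-fold Mycielskian of $K_n$ has
  circular chromatic number $n+t$ whenever $n\geq 4t+1$. Chang, Huang
  and Zhu conjectured this for $n\geq t+2$, and earlier sufficient
  conditions for odd $n+t$ were exponential in $t$.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

A Cayley graph of a group $\ZZ_2^s$ is called a \emph{binary Cayley
graph}, or a \emph{cube-like graph}. Payan~\cite{Pay92} discovered that
no such graph has chromatic number $3$. In other words, a homomorphism
from a non-bipartite binary Cayley graph to $K_4$ must use all four
vertices.

The graph $K_4$ is the first member of an infinite family. For
$k\geq1$, the \emph{projective cube} $\PC(2k)$ is obtained from the
hypercube $Q_{2k+1}$ by identifying each vertex with its antipode. It
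is a binary Cayley graph with $4^k$ vertices and odd girth $2k+1$; we
have $\PC(2)=K_4$, and $\PC(4)$ is the Clebsch graph. Beaudou, Naserasr
and Tardif~\cite{BNT15} conjectured that Payan's theorem remains true
with any projective cube in place of $K_4$, and they proved a special
case.

In this paper we prove their conjecture. Payan's theorem can be deduced
from the theorem of Youngs~\cite{You96} that non-bipartite
quadrangulations of the projective plane are not $3$-colourable. Kaiser
and Stehl\'ik~\cite{KS15} carried Youngs' theorem over to the real
projective space $P^d$. Their idea is to lift the graph to an
antipodally symmetric, $2$-coloured triangulation of the sphere $S^d$,
where the Borsuk--Ulam theorem applies. We follow this plan, with cubes
in place of simplices.

A \emph{cubical quadrangulation} of a space $X$ is the graph formed by
the vertices and edges of a decomposition of $X$ into combinatorial
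cubes (see Section~\ref{sec:terminology}). Quadrangulations of this
kind were studied in~\cite{HNO25,KLNNO25}, where they are called
normal. Our main result is the following.

\begin{theorem}\label{thm:main}
  Let $d\geq 2k\geq2$, and let $G$ be a non-bipartite cubical
  quadrangulation of $P^d$. Then every homomorphism from $G$ to
  $\PC(2k)$ is surjective on vertices and on edges.
\end{theorem}

The condition $d\geq 2k$ cannot be weakened. For $k=1$, the theorem
says that $G$ is not $3$-colourable, which is due to Youngs when $d=2$
and to Kaiser, Lo, Nakamoto, Nozaki and Ozeki~\cite{KLNNO25} in
general. Since $\PC(2r)$ is itself a cubical quadrangulation of
$P^{2r}$, we obtain the conjecture of Beaudou, Naserasr and Tardif.

\begin{theorem}\label{thm:cayley}
  Every homomorphism from a non-bipartite binary Cayley graph to a
  projective cube $\PC(2k)$ is surjective on vertices and on edges.
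\end{theorem}

The proof in~\cite{KS15} uses the fact that each simplex induces a
complete bipartite graph, so that homomorphisms become simplicial maps.
This has no counterpart for cubes, whose homomorphic images need not be
cubes. Our main observation is that, modulo $2$, one may simply discard
every cube that is not mapped injectively.

Our second result concerns circular colourings. Let $\mu^t(K_n)$ be the
graph obtained from $K_n$ by applying the Mycielski construction $t$
times; its chromatic number is $n+t$~\cite{Myc55}. Chang, Huang and
Zhu~\cite{CHZ99} conjectured that its circular chromatic number
$\chi_c$ is also $n+t$ whenever $n\geq t+2$. They proved this for
$t\leq2$ and showed that equality fails for $n=t+1$. Simonyi and
Tardos~\cite{ST06} settled the case where $n+t$ is even. For odd $n+t$,
equality was proved for $n\geq 2^t+2$ by Hajiabolhassan and
Zhu~\cite{HZ03}, for $n\geq 2^{t-1}+2t-2$ (with $t\geq2$) by
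Liu~\cite{Liu04}, and for $n\geq\frac{11}{12}2^{t-1}+2t+\frac13$ (with
$t\geq4$) by Ma and Cai~\cite{MC08}. Using the spheres that Kaiser and
Stehl\'ik built for Mycielski graphs, we obtain a linear bound.

\begin{theorem}\label{thm:circular}
  If $t\geq1$ and $n\geq 4t+1$, then $\chi_c(\mu^t(K_n))=n+t$.
\end{theorem}

This determines the threshold for equality to within a factor of $4$.
It does not prove the conjecture of Chang, Huang and Zhu in full.

Section~\ref{sec:terminology} fixes terminology and recalls two forms
of the Borsuk--Ulam theorem. In Section~\ref{sec:quadrangulations} we
lift cubical quadrangulations to spheres and show that
Theorem~\ref{thm:main} is sharp. Theorems~\ref{thm:main}
and~\ref{thm:cayley} are proved in Section~\ref{sec:cubes}, and
Theorem~\ref{thm:circular} in Section~\ref{sec:mycielski}. Some open
problems are collected in Section~\ref{sec:conclusion}.

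\section{Topological preliminaries}
\label{sec:terminology}

We refer to Matou\v sek~\cite{Mat03} and Hatcher~\cite{Hat02} for
background in topology. A \emph{homomorphism} between graphs is a map
of their vertex sets that sends edges to edges.

We write $Q_n$ both for the cube $[0,1]^n$, with its usual faces, and
for its graph on $\{0,1\}^n$. A $p$-dimensional face is obtained by
fixing $n-p$ coordinates; the other $p$ coordinates are its
\emph{directions}. A \emph{facet} of a cube is a face of codimension
one. The \emph{antipode} of $x\in Q_n$ is $(1,\dots,1)-x$. Thus the
vertices of $\PC(2k)$ are the antipodal pairs of vertices of
$Q_{2k+1}$, and its edges come from the edges of $Q_{2k+1}$.

A \emph{cubical decomposition} of a space is a finite regular CW
decomposition in which every closed cell, together with its faces, is
combinatorially a cube. Its \emph{graph} is its $1$-skeleton. We denote
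the antipodal map, both on $S^d$ and on $Q_n$, by $\nu$. A
decomposition of $S^d$ is \emph{symmetric} if $\nu$ maps cells to
cells. A black-and-white colouring of its vertices is
\emph{antisymmetric} if $v$ and $\nu v$ always have different colours.

All chains have coefficients in $\ZZ_2$. The group $C_p(T)$ consists of
the formal sums of $p$-dimensional cells of $T$, and the boundary
$\partial C$ of a cell $C$ is the sum of its facets.

In Section~\ref{sec:mycielski} we use the Borsuk--Ulam theorem in the
following form (see~\cite{Mat03}).

\begin{theorem}\label{thm:bu}
  Every continuous map $S^d\to S^d$ that commutes with $\nu$ is
  surjective.
\end{theorem}

In Section~\ref{sec:cubes} we need a version for chain maps. The
argument is standard (see Walker~\cite{Wal83}), and we include it for
completeness.

\begin{lemma}\label{l:bu}
  Let $2\leq n\leq d+1$, and let $T$ be a symmetric cubical
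  decomposition of $S^d$. Suppose that linear maps $\varphi:C_p(T)\to
  C_p(Q_n)$, $0\leq p\leq n-1$, commute with $\partial$ and $\nu$, and
  send vertices to vertices. Then the sum of all facets of $Q_n$ lies
  in the image of $\varphi$.
\end{lemma}

\begin{proof}
  Put $\theta=\mathrm{id}+\nu$. Then $\theta^2=0$, and $\theta$
  commutes with $\partial$ and $\varphi$. Let $c_0$ be a vertex of $T$.
  The reduced homology of $S^d$ vanishes below dimension $d$, so we can
  successively choose $c_p\in C_p(T)$ with
  \[
    \partial c_p=\theta c_{p-1}\qquad(1\leq p\leq n-1).
  \]
  Indeed, $\theta c_0$ is a sum of two vertices, and
  $\partial\theta c_p=\theta^2c_{p-1}=0$ for $p\geq1$.

  Let $e_p=\varphi(c_p)$. The chain $\theta e_{n-1}$ is an
  $(n-1)$-cycle in the boundary sphere of $Q_n$, so it is either the
  sum of all facets or zero. In the first case we are done, because
  $\theta e_{n-1}=\varphi(\theta c_{n-1})$.

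  Suppose that $\theta e_{n-1}=0$. No proper face of $Q_n$ is its own
  antipode, so the kernel of $\theta$ equals its image in $C_p(Q_n)$
  for $p\leq n-1$. Put $b_n=0$. We find chains $b_p\in C_p(Q_n)$, for
  $p=n-1,\dots,0$, such that
  \[
    e_p=\theta b_p+\partial b_{p+1}.
  \]
  For $p=n-1$ this is possible by assumption. If the equation holds for
  some $p\geq1$, then $\theta e_{p-1}=\partial e_p=\theta\partial b_p$.
  Hence $e_{p-1}+\partial b_p$ lies in the kernel of $\theta$, and
  $b_{p-1}$ exists. Finally, $\theta b_0+\partial b_1$ is a sum of an
  even number of vertices, whereas $e_0$ is a single vertex. This is a
  contradiction.
\end{proof}

\section{Quadrangulations}
\label{sec:quadrangulations}

A cubical decomposition $K$ of $P^d$ lifts along the covering
$S^d\to P^d$ to a symmetric cubical decomposition $T$ of $S^d$. The
graph of $K$ arises from the graph of $T$ by identifying antipodes. The
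next lemma is the cubical analogue of~\cite[Lemmas~3.1 and~3.2]{KS15}.

\begin{lemma}\label{l:lift}
  If $d\geq2$ and the graph of $K$ is not bipartite, then the graph of
  $T$ has a proper $2$-colouring, and this colouring is antisymmetric.
\end{lemma}

\begin{proof}
  Since $H_1(S^d,\ZZ_2)=0$, every cycle in the graph of $T$ is a sum of
  boundaries of squares, and therefore has even length. So the graph is
  bipartite. It is also connected, so $\nu$ either preserves both
  colour classes or swaps them. In the first case the colouring would
  descend to a proper $2$-colouring of the graph of $K$.
\end{proof}

The following examples link Theorems~\ref{thm:main}
and~\ref{thm:cayley}. They also show that the former fails for
$d=2k-1$.

\begin{proposition}\label{p:examples}
  For $k\geq1$, the graph $\PC(2k)$ is a non-bipartite cubical
  quadrangulation of $P^{2k}$. Deleting a vertex from it leaves a
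  non-bipartite cubical quadrangulation of $P^{2k-1}$.
\end{proposition}

\begin{proof}
  Let $n=2k+1$. The proper faces of $Q_n$ decompose a centrally
  symmetric sphere of dimension $2k$, and each of them is disjoint from
  its antipode. The quotient is thus a cubical decomposition of
  $P^{2k}$ with graph $\PC(2k)$.

  By symmetry, we may assume that the deleted vertex is the pair formed
  by $(0,\dots,0)$ and $(1,\dots,1)$. The faces of $Q_n$ containing
  neither of these points have union
  \[
    \{x\in[0,1]^n:\ \min_i x_i=0,\ \max_i x_i=1\}.
  \]
  Projection along the main diagonal maps this set homeomorphically
  onto the unit sphere of the norm $\max_i x_i-\min_i x_i$ on
  $\RR^n/\RR(1,\dots,1)$, and it respects antipodes. The quotient is
  therefore a cubical decomposition of $P^{2k-1}$ with the required
  graph.

  In both cases the graph upstairs is connected. As $n$ is odd, a path
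  between antipodal vertices projects to an odd closed walk, so neither
  quotient is bipartite.
\end{proof}

\section{Homomorphisms to projective cubes}
\label{sec:cubes}

The aim of this section is to prove the first result of the
introduction:

\begin{theorem-main}
  Let $d\geq 2k\geq2$, and let $G$ be a non-bipartite cubical
  quadrangulation of $P^d$. Then every homomorphism from $G$ to
  $\PC(2k)$ is surjective on vertices and on edges.
\end{theorem-main}

We begin with a single cube. Let $C$ be a cube of dimension $p$, and
let $f$ be a homomorphism from the graph of $C$ to $Q_n$. We say that
$C$ \emph{covers} a face $F$ of $Q_n$ if $f$ is an isomorphism from the
graph of $C$ onto the graph of $F$.

Fix a vertex $o$ of $C$, and let $\bar o$ be the opposite vertex of
$C$. A \emph{geodesic} is a path $o=x_0,x_1,\dots,x_p=\bar o$ in $C$.
Its \emph{word} is the sequence $l_1l_2\dots l_p$, where $l_i$ is the
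coordinate in which $f(x_{i-1})$ and $f(x_i)$ differ. Let $N(w)$ be the
number of geodesics with word $w$.

\begin{lemma}\label{l:words}
  Let $w$ be a word of length $p$.
  \begin{enumerate}[\quad(a)]
  \item If $w'$ is a rearrangement of $w$, then $N(w)\equiv
    N(w')\pmod2$.
  \item Suppose that the letters of $w$ are distinct, and let $F$ be
    the face of $Q_n$ that contains $f(o)$ and has these letters as its
    directions. Then $N(w)$ is odd if and only if $C$ covers $F$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (a), we may assume that $w'$ arises from $w$ by swapping two
  distinct letters $a,b$ in positions $i$ and $i+1$. Consider a
  geodesic with word $w$ or $w'$. The vertices $x_{i-1}$ and $x_{i+1}$
  have exactly one common neighbour $y\neq x_i$ in $C$. Their images
  differ precisely in the coordinates $a$ and $b$, and $f(y)$ is
  adjacent to both images. Replacing $x_i$ by $y$ therefore gives
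  another geodesic with word $w$ or $w'$. This operation is an
  involution without fixed points, so $N(w)+N(w')$ is even.

  We turn to (b). If $C$ covers $F$, then $N(w)=1$. Conversely, let
  $N(w)$ be odd. By (a), every rearrangement of $w$ is the word of some
  geodesic, so every vertex of $F$ is in the image of $f$. Since $C$
  and $F$ both have $2^p$ vertices, $f$ is a bijection between their
  vertex sets. The two graphs also have the same number of edges, so
  $f$ is an isomorphism.
\end{proof}

Now let $T$ be a cubical decomposition, and let $f$ be a homomorphism
from its graph to $Q_n$. Define linear maps $f_\#:C_p(T)\to C_p(Q_n)$ on
cells by
\[
  f_\#(C)=
  \begin{cases}
    F & \text{if $C$ covers the face $F$,}\\
    0 & \text{if $C$ covers no face.}
  \end{cases}
\]
The next lemma is the heart of the proof. Homomorphisms from cubes to a
graph also generate the discrete cubical homology of Barcelo, Capraro
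and White~\cite{BCW14}, and the role of the injective ones in that
theory has been examined by Greene, Welker and Wille. A different
chain-level Borsuk--Ulam argument on the hypercube was used by Wu and
Yang~\cite{WY26} for Norine's conjecture.

\begin{lemma}\label{l:chain}
  The maps $f_\#$ commute with $\partial$.
\end{lemma}

\begin{proof}
  Let $C$ be a cell of dimension $p+1$, let $F$ be a $p$-dimensional
  face of $Q_n$, and let $\alpha$ be the number of facets of $C$ that
  cover $F$. Comparing the coefficients of $F$ in $f_\#(\partial C)$
  and $\partial f_\#(C)$, we see that it suffices to prove the
  following:
  \begin{equation}\label{eq:goal}
    \text{$\alpha$ is odd if and only if $C$ covers a face containing $F$.}
  \end{equation}

  Choose opposite vertices $o,\bar o$ of $C$, and let $N$ count
  geodesics from $o$ to $\bar o$ in $C$. Let $w$ be a word listing the
  directions of $F$, each once. We write $[\,\cdot\,]$ for the
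  indicator of a statement, and all congruences are modulo $2$.

  Every facet of $C$ contains exactly one of $o$ and $\bar o$. Deleting
  the last vertex gives a bijection from the geodesics of $C$ to the
  geodesics starting at $o$ in the facets through $o$. We apply
  Lemma~\ref{l:words}(b) to each of these facets. It shows that the
  number of them that cover $F$ is congruent to
  \[
    [f(o)\in F]\sum_{l=1}^n N(wl).
  \]
  For the facets through $\bar o$, we delete the first vertex instead,
  and apply Lemma~\ref{l:words}(b) with base vertex $\bar o$ and with
  $w$ reversed. The number of these facets that cover $F$ is congruent
  to $[f(\bar o)\in F]\sum_l N(lw)$. By Lemma~\ref{l:words}(a) we have
  $N(lw)\equiv N(wl)$, and so
  \begin{equation}\label{eq:alpha}
    \alpha\equiv\bigl([f(o)\in F]+[f(\bar o)\in F]\bigr)
    \sum_{l=1}^n N(wl).
  \end{equation}

  Suppose first that $F$ contains both or neither of $f(o)$ and
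  $f(\bar o)$. Then $\alpha$ is even by~\eqref{eq:alpha}. Moreover, $C$
  does not cover a face containing $F$: otherwise $f(o)$ and
  $f(\bar o)$ would be opposite vertices of that face, and its facet
  $F$ would contain exactly one of them. So~\eqref{eq:goal} holds.

  In the remaining case we may assume, by symmetry, that $f(o)\in F$
  and $f(\bar o)\notin F$. If $l$ is a direction of $F$, then
  $N(wl)=0$, since a walk from $f(o)$ with word $wl$ stays in $F$. The
  other values of $l$ correspond bijectively to the $(p+1)$-dimensional
  faces $F_l$ containing $F$. By Lemma~\ref{l:words}(b), $N(wl)$ is odd
  exactly when $C$ covers $F_l$. As $C$ covers at most one face,
  \eqref{eq:goal} follows from~\eqref{eq:alpha}.
\end{proof}

We obtain a Borsuk--Ulam theorem for homomorphisms to hypercubes, in
which $n$ may have either parity.

\begin{theorem}\label{thm:antipodal}
  Let $2\leq n\leq d+1$, and let $T$ be a symmetric cubical
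  decomposition of $S^d$. Let $f$ be a homomorphism from the graph of
  $T$ to $Q_n$ with $f\circ\nu=\nu\circ f$. Then every facet of $Q_n$
  is covered by a cell of $T$. In particular, $f$ is surjective on
  vertices and on edges.
\end{theorem}

\begin{proof}
  The maps $f_\#$ send vertices to vertices and commute with $\nu$.
  They commute with $\partial$ by Lemma~\ref{l:chain}. By
  Lemma~\ref{l:bu}, the sum of all facets of $Q_n$ equals $f_\#(c)$ for
  some chain $c$. Hence each facet is covered by one of the cells of
  $c$. Finally, every vertex and every edge of $Q_n$ lies in a facet.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $g:G\to\PC(2k)$ be a homomorphism, and put $n=2k+1\leq d+1$. Lift
  the decomposition that defines $G$ to a symmetric decomposition $T$
  of $S^d$, and colour the vertices of $T$ black and white as in
  Lemma~\ref{l:lift}. For a vertex $v$ of $T$, let $[v]$ be the
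  corresponding vertex of $G$.

  As $n$ is odd, the antipodal pair $g([v])$ consists of one vertex of
  $Q_n$ with even coordinate sum and one with odd coordinate sum. Let
  $f(v)$ be the former if $v$ is white, and the latter if $v$ is black.
  The colouring is antisymmetric, so $f\circ\nu=\nu\circ f$.

  If $uv$ is an edge of $T$, then $g([u])=\{x,\nu x\}$ and
  $g([v])=\{y,\nu y\}$ for some edge $xy$ of $Q_n$. The coordinate sums
  of $f(u)$ and $f(v)$ have different parities, so $(f(u),f(v))$ is
  either $(x,y)$ or $(\nu x,\nu y)$. Thus $f$ is a homomorphism. By
  Theorem~\ref{thm:antipodal}, it is surjective on vertices and on
  edges, and hence so is $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cayley}]
  Let $H$ be a non-bipartite Cayley graph of $\ZZ_2^s$, and let
  $g:H\to\PC(2k)$ be a homomorphism. An odd closed walk in $H$ yields
  elements $s_1,\dots,s_{2r+1}$ of the connection set, not necessarily
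  distinct, whose sum is zero. By traversing an edge back and forth, we
  can make $r\geq k$.

  The map $x\mapsto\sum_i x_is_i$ is a homomorphism from $Q_{2r+1}$ to
  $H$ that takes equal values on antipodal vertices. It therefore
  induces a homomorphism $\iota:\PC(2r)\to H$, as observed
  in~\cite{BNT15}. By Proposition~\ref{p:examples} and
  Theorem~\ref{thm:main}, $g\circ\iota$ is surjective on vertices and
  on edges. The same is then true of $g$.
\end{proof}

\section{Application to Mycielski graphs}
\label{sec:mycielski}

The \emph{Mycielskian} $\mu(G)$ is obtained from $G$ by adding, for
each vertex $x$, a \emph{twin} $x'$ adjacent to the neighbours of $x$
in $G$, and then a vertex $z$ adjacent to all the twins. A
\emph{circular $r$-colouring} places the vertices of a graph on a
circle of length $r$ so that adjacent vertices are at distance at least
$1$. The \emph{circular chromatic number} $\chi_c$ is the least $r$ for
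which this is possible. It never exceeds the chromatic number;
see~\cite{Zhu01}. We now prove the remaining result of the
introduction:

\begin{theorem-circular}
  If $t\geq1$ and $n\geq 4t+1$, then $\chi_c(\mu^t(K_n))=n+t$.
\end{theorem-circular}

We call certain vertices of $\mu^t(K_n)$ \emph{roots}. The graph $K_n$
has no roots, and the roots of $\mu(G)$ are the roots of $G$, their
twins, and $z$. Every other vertex arises from a vertex of the original
$K_n$ by repeatedly taking twins. By induction, it is adjacent to the
other $n-1$ vertices of that $K_n$.

The inductive step in the next lemma is the construction
of~\cite[Theorem~6.1]{KS15}, started here from a cross-polytope. What
matters for us is property (iii). The graph has $2^t-1$ roots, and
earlier exponential bounds come from counting all of them.

\begin{lemma}\label{l:sphere}
  For $n\geq2$ and $t\geq0$, there are a symmetric triangulation $T$ of
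  $S^{n+t-1}$, an antisymmetric black-and-white colouring of its
  vertices, and a map $\pi:V(T)\to V(\mu^t(K_n))$ such that
  \begin{enumerate}[\quad(i)]
  \item $\pi(\nu v)=\pi(v)$ for every vertex $v$,
  \item if an edge $uv$ of $T$ has one black and one white end, then
    $\pi(u)$ and $\pi(v)$ are adjacent,
  \item every simplex of $T$ has at most $t$ vertices whose images are
    roots.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For $t=0$, take the boundary of the cross-polytope with vertices
  $\pm e_1,\dots,\pm e_n$. Colour $e_i$ white and $-e_i$ black, and map
  both to the $i$-th vertex of $K_n$.

  Suppose that $T$ and $\pi$ have been constructed for
  $G=\mu^t(K_n)$. Form the suspension of $T$, with a white apex $u$ and
  a black apex $\nu u$, and map both apices to $z$. Now process the
  black vertices $b$ of $T$ one at a time. Subdivide the edge $ub$ by a
  new black vertex $b'$, subdivide the antipodal edge by a new white
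  vertex $\nu b'$, and map both new vertices to the twin of $\pi(b)$.
  In this step, each maximal simplex containing $u$ and $b$ splits into
  two: one has $b'$ in place of $u$, and the other has $b'$ in place of
  $b$. The result is a symmetric triangulation of $S^{n+t}$ with an
  antisymmetric colouring, and (i) holds.

  By symmetry, it is enough to check (ii) and (iii) in the hemisphere
  containing $u$. Induction on the steps shows that each maximal
  simplex there is obtained from a maximal simplex $\sigma$ of $T$ by
  replacing some black vertices $b$ by $b'$ and adding one further
  vertex. The added vertex is either $u$, or $b'$ for some
  $b\in\sigma$. If it is $u$, then all the black vertices of $\sigma$
  processed so far have been replaced.

  At the end, therefore, every edge with ends of different colours has
  the form $ub'$, $wb$ or $wb'$, where $wb$ is an edge of $T$ with $w$
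  white and $b$ black. All of these are mapped to edges of $\mu(G)$,
  which proves (ii). Moreover, $\pi(b')$ is a root if and only if
  $\pi(b)$ is. So the number of vertices mapped to roots exceeds that
  of $\sigma$ by at most one, and (iii) follows.
\end{proof}

Apart from the bound on the number of roots, the following lemma is a
case of the colourful $K_{\ell,m}$ theorem of Simonyi and
Tardos~\cite{ST07}.

\begin{lemma}\label{l:path}
  Let $m=n+t$, where $n\geq2$. Let $c$ be a proper colouring of
  $\mu^t(K_n)$ with colours in $\ZZ_m$, and let $s\in\ZZ_m$. Then there
  is a path $x_0x_1\dots x_{m-1}$ with $c(x_j)=s+j$ for all $j$ that
  contains at most $t$ roots.
\end{lemma}

\begin{proof}
  Take $T$ and $\pi$ from Lemma~\ref{l:sphere}, and index the standard
  basis of $\RR^m$ by $\ZZ_m$. Label each white vertex $v$ of $T$ by
  $e_{c(\pi(v))}$ and each black vertex $v$ by $-e_{c(\pi(v))}$. By
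  (ii), no edge has opposite labels at its ends. So the labelling is a
  simplicial map from $T$ to the boundary of the $m$-dimensional
  cross-polytope, and by (i) it commutes with the antipodal maps.

  Both complexes are spheres of dimension $m-1$, so the map is
  surjective by Theorem~\ref{thm:bu}. Hence some simplex of $T$ has
  vertices $y_0,\dots,y_{m-1}$ such that $y_j$ is labelled
  $(-1)^je_{s+j}$. Put $x_j=\pi(y_j)$. These vertices have the required
  colours, they form a path by (ii), and at most $t$ of them are roots
  by (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circular}]
  Let $m=n+t$, and suppose that $\mu^t(K_n)$ has a circular
  $r$-colouring with $r<m$. Stretching the circle, we obtain a map
  $\psi$ to $\RR/m\ZZ$ under which adjacent vertices are at distance
  greater than $1$. Write $\psi(x)=c(x)+h(x)$ with $c(x)\in\ZZ_m$ and
  $0\leq h(x)<1$. Then $c$ is a proper colouring, and
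  \begin{equation}\label{eq:height}
    h(x)<h(y)\quad\text{whenever $xy$ is an edge and $c(y)=c(x)+1$.}
  \end{equation}
  (This reformulation goes back to Guichard~\cite{Gui93}.)

  Let $K\subseteq\ZZ_m$ be the set of colours on the original $K_n$,
  and let $v_a$ be its vertex of colour $a\in K$. A non-root $x$ is
  adjacent to all but one of these vertices. If $c(x)\in K$, then the
  exception must be $v_{c(x)}$.

  Let $I$ be the set of $a\in K$ such that $a-1\in K$ and $a+1\in K$.
  Only $t$ colours lie outside $K$, so $|I|\geq n-2t\geq2t+1$. For
  $a\in I$, every non-root of colour $a-1$ or $a+1$ is adjacent to
  $v_a$. By~\eqref{eq:height}, it satisfies $h(x)<h(v_a)$ in the first
  case and $h(x)>h(v_a)$ in the second.

  Choose $2t+1$ elements $a$ of $I$, and let $\lambda$ be the median of
  their values $h(v_a)$. There are subsets $I^+,I^-$ of $I$, each of
  size $t+1$, with $h(v_a)\geq\lambda$ for $a\in I^+$ and
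  $h(v_a)\leq\lambda$ for $a\in I^-$. Put $A=\{a+1:a\in I^+\}$ and
  $B=\{a-1:a\in I^-\}$. For every non-root $x$ we then have
  \begin{equation}\label{eq:AB}
    c(x)\in A\implies h(x)>\lambda,\qquad
    c(x)\in B\implies h(x)<\lambda.
  \end{equation}

  Since $|A|=|B|$, there is an $s\in\ZZ_m$ such that
  \begin{equation}\label{eq:cycle}
    |A\cap J|\geq|B\cap J|\quad\text{for all }
    J=\{s,s+1,\dots,s+\ell-1\},\ 0\leq\ell\leq m.
  \end{equation}
  This is the usual cycle lemma: start just after a point where the
  partial sums of $[i\in A]-[i\in B]$ attain their minimum.

  Let $x_0\dots x_{m-1}$ be the path given by Lemma~\ref{l:path} for
  this $s$. By~\eqref{eq:height}, $h$ increases along the path. So the
  colours of its vertices with $h(x_j)\leq\lambda$ form a set $J$ as
  in~\eqref{eq:cycle}. By~\eqref{eq:AB}, each $x_j$ whose colour lies in
  $A\cap J$ or in $B\setminus J$ is a root. The path therefore contains
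  at least
  \[
    |A\cap J|+|B|-|B\cap J|\geq|B|=t+1
  \]
  roots, contrary to Lemma~\ref{l:path}. Thus
  $\chi_c(\mu^t(K_n))\geq m$. The reverse inequality holds because the
  chromatic number is $m$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

By Theorem~\ref{thm:cayley}, a subgraph of $\PC(2k)$ that receives a
homomorphism from a non-bipartite binary Cayley graph has all $4^k$
vertices. Our proof uses the fact that two vertices of a hypercube have
at most two common neighbours, so it does not apply to arbitrary
targets of the same odd girth.

\begin{problem}
  Suppose that a non-bipartite binary Cayley graph is homomorphic to a
  graph $H$ of odd girth at least $2k+1$. Must $H$ have at least $4^k$
  vertices?
\end{problem}

The proof of Theorem~\ref{thm:circular} uses a single path, and it
compares that path only with the original clique. It does not reach the
following range of the conjecture of Chang, Huang and Zhu.

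\begin{problem}
  Is $\chi_c(\mu^t(K_n))=n+t$ when $n+t$ is odd and $t+2\leq n\leq4t$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BCW14} H.~Barcelo, V.~Capraro and J.~A. White, Discrete
  homology theory for metric spaces, \emph{Bull. Lond. Math. Soc.} 46
  (2014), 889--905.

\bibitem{BNT15} L.~Beaudou, R.~Naserasr and C.~Tardif, Homomorphisms of
  binary Cayley graphs, \emph{Discrete Math.} 338 (2015), 2539--2544.

\bibitem{CHZ99} G.~J. Chang, L.~Huang and X.~Zhu, Circular chromatic
  numbers of Mycielski's graphs, \emph{Discrete Math.} 205 (1999),
  23--37.

\bibitem{Gui93} D.~R. Guichard, Acyclic graph coloring and the
  complexity of the star chromatic number, \emph{J. Graph Theory} 17
  (1993), 129--134.

\bibitem{HNO25} M.~Hachimori, A.~Nakamoto and K.~Ozeki, Coloring
  zonotopal quadrangulations of the projective space, \emph{European J.
  Combin.} (2025).

\bibitem{HZ03} H.~Hajiabolhassan and X.~Zhu, Circular chromatic number
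  and Mycielski construction, \emph{J. Graph Theory} 44 (2003),
  106--115.

\bibitem{Hat02} A.~Hatcher, \emph{Algebraic Topology}, Cambridge
  University Press, 2002.

\bibitem{KLNNO25} T.~Kaiser, O.-H.~S. Lo, A.~Nakamoto, Y.~Nozaki and
  K.~Ozeki, Colouring normal quadrangulations of projective spaces,
  arXiv:2503.23057.

\bibitem{KS15} T.~Kaiser and M.~Stehl\'ik, Colouring quadrangulations
  of projective spaces, \emph{J. Combin. Theory Ser. B} 113 (2015),
  1--17.

\bibitem{Liu04} D.~D.-F. Liu, Circular chromatic number for iterated
  Mycielski graphs, \emph{Discrete Math.} 285 (2004), 335--340.

\bibitem{MC08} Z.~Ma and J.~Cai, The circular chromatic number of the
  Mycielskian $M^t(K_n)$, preprint, 2008.

\bibitem{Mat03} J.~Matou\v sek, \emph{Using the Borsuk--Ulam Theorem},
  Springer, 2003.

\bibitem{Myc55} J.~Mycielski, Sur le coloriage des graphes,
  \emph{Colloq. Math.} 3 (1955), 161--162.

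\bibitem{Pay92} C.~Payan, On the chromatic number of cube-like graphs,
  \emph{Discrete Math.} 103 (1992), 271--277.

\bibitem{ST06} G.~Simonyi and G.~Tardos, Local chromatic number, Ky
  Fan's theorem, and circular colorings, \emph{Combinatorica} 26
  (2006), 587--626.

\bibitem{ST07} G.~Simonyi and G.~Tardos, Colorful subgraphs in
  Kneser-like graphs, \emph{European J. Combin.} 28 (2007), 2188--2200.

\bibitem{Wal83} J.~W. Walker, A homology version of the Borsuk--Ulam
  theorem, \emph{Amer. Math. Monthly} 90 (1983), 466--468.

\bibitem{WY26} H.~Wu and N.~Yang, A chain-level Borsuk--Ulam
  obstruction proof of Norine's conjecture, preprint, 2026.

\bibitem{You96} D.~A. Youngs, $4$-chromatic projective graphs,
  \emph{J. Graph Theory} 21 (1996), 219--227.

\bibitem{Zhu01} X.~Zhu, Circular chromatic number: a survey,
  \emph{Discrete Math.} 229 (2001), 371--410.

\end{thebibliography}

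\end{document}
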